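\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\geod}{\mathrm{geod}}
\newcommand{\Volr}{\mathrm{Vol}_R}
\newcommand{\Hess}{\operatorname{Hess}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title[The Hessian of the renormalized volume]{The Hessian of the renormalized
volume as a squared norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of Moroianu's theorem that the renormalized volume has
positive definite Hessian at a geometrically finite hyperbolic $3$-manifold with no
rank-$1$ cusps whose convex core has totally geodesic boundary. In the direction of a
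harmonic Beltrami differential, the Hessian is found to be one quarter of the squared
$L^2$ distance from the differential to its mirror image across the circles bounding
the domain of discontinuity. We derive this from the first variation formula by
exchanging the variables in a double integral.
\end{abstract}
\maketitle

\section{Introduction}

The renormalized volume $\Volr$ assigns a finite number to a geometrically finite
hyperbolic $3$-manifold of infinite volume. By work of Takhtajan and Teo \cite{TT},
Krasnov and Schlenker \cite{KS}, and Guillarmou and Moroianu \cite{GM}, it is a
K\"ahler potential for the Weil--Petersson metric on the Teichm\"uller space of the
conformal boundary, and its differential is the Schwarzian derivative of the
uniformization map. A metric whose convex core has totally geodesic boundary is thus a
critical point. This note is concerned with the second variation there.

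We work in the setting of \cite{Mor}. Let $X$ be an oriented $3$-manifold, and $\cM$
the space of isotopy classes of geometrically finite hyperbolic metrics on $X$ of
infinite volume and with no cusps of rank $1$. Cusps of rank $2$ are allowed, and the
conformal boundary $\Sigma$ may be disconnected. Our standing hypothesis is:
\begin{quote}
\emph{For some $g_\geod\in\cM$, the convex core is a $3$-dimensional manifold with
totally geodesic boundary.}
\end{quote}
In \cite{Mor} this is expressed by requiring the double to be hyperbolic of finite
volume. It rules out fuchsian manifolds, whose convex core is a surface and for which
the Hessian is degenerate.

\begin{theorem}[Moroianu \cite{Mor}]\label{main}
The metric $g_\geod$ is a critical point of $\Volr:\cM\to\mathbb{R}$ with positive
definite Hessian.
\end{theorem}

We know of two earlier proofs. The original one uses minimal surfaces, an elliptic
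boundary-value problem for the linearized Einstein equation, a Weitzenb\"ock formula,
and the second-order expansion of a uniformizing conformal factor. A shorter one, which
also covers cusps of rank $1$, was found independently by Vargas Pallete \cite{VP}, and
is the closest to ours. Starting from the first variation formula, he computes the
Hessian at a fuchsian manifold by means of the fundamental forms at infinity, and
transfers the result to $X$ through Thurston's skinning map $\sigma$. The Hessian
becomes a multiple of $1-d\sigma$. He then quotes McMullen's theorem \cite{McM90} that
$d\sigma$ strictly contracts the Teichm\"uller norm, and passes to the Weil--Petersson
norm by diagonalizing $d\sigma$. Let us also mention that Luo
\cite[Corollary 6.8]{Luo} has recently obtained an analogous positivity statement for a
renormalized volume of finitely connected planar domains, at circle domains.

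Here positivity comes from an identity. A tangent vector at $g_\geod$ is a harmonic
Beltrami differential $\mu$, which lifts to a union of round discs in the Riemann
sphere. Outside each disc we see two Beltrami differentials: the restriction
$\mu^\circ$ of $\mu$, and the mirror image $\mu^*$ of the part of $\mu$ lying inside.
Both descend to the mirror surface $\Sigma^*$ of $\Sigma$ (see
Section~\ref{round}), and we shall prove that
\begin{equation}\label{square}
\Hess\Volr(\mu,\mu)=\tfrac14\,\|\mu^*-\mu^\circ\|^2_{L^2(\Sigma^*)}.
\end{equation}
There are two steps. First we observe that $\mu^*$ and $\mu^\circ$ have the same norm,
because the kernel $|z-\zeta|^{-4}$ is symmetric, and that they differ unless $\mu=0$,
because a real meromorphic function is constant. Then we differentiate the Schwarzian
and find that the Hessian is $\frac12\Re\langle\mu^*-\mu^\circ,\mu^*\rangle$. No
reduction to the fuchsian case, contraction theorem, Teichm\"uller norm or spectral
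argument is needed. The only property of $\Volr$ that we use is the first variation
formula, which holds equally for fuchsian manifolds.

Several ingredients are borrowed. The class of $\mu^\circ$ is the image of $\mu$ under
$d\sigma$ \cite{McM90}, so Proposition~\ref{second} is Vargas Pallete's formula in other
terms. We obtain it from the classical computation of the derivative of the Bers
embedding. Exchanging the variables in the kernel $(z-\zeta)^{-4}$ is how McMullen
proves Kleinian reciprocity \cite{McM00}. Discarding the limit set in order to integrate
over the remaining discs is the idea behind the identities of Basmajian \cite{Bas} and
of Bridgeman and Kahn \cite{BK}. What we add is the comparison of $\mu^\circ$ with
$\mu^*$ in Section~\ref{compare}, made without projecting $\mu^\circ$ to the tangent
space of Teichm\"uller space, and the resulting formula \eqref{square}.

\section{Deformations and the first variation}\label{prelim}

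We recall the standard results to be used. Write $d^2z$ for Lebesgue measure and
$\rho|dz|^2$ for the metric of curvature $-1$ on a Riemann surface, or $\rho_D|dz|^2$ on
a disc $D$. Beltrami differentials carry the $L^2$ product
$\langle\alpha,\beta\rangle=\int\alpha\bar\beta\rho\,d^2z$, and $\mu$ is called
\emph{harmonic} if $\rho\bar\mu$ is a holomorphic quadratic differential.

\subsection{The Beltrami equation}
For $\nu\in L^\infty(\bC)$ and small real $s$, let $w^{s\nu}$ be the quasiconformal
homeomorphism of the sphere which fixes $0,1,\infty$ and solves
$\bar\partial w=s\nu\,\partial w$. As $s\to0$, we have $\partial w^{s\nu}\to1$ in
$L^2_{\mathrm{loc}}$, and $w^{s\nu}(z)=z+sv_\nu(z)+o(s)$ locally uniformly in $\bC$,
where $v_\nu$ is the continuous function
\begin{equation}\label{AB}
v_\nu(z)=-\frac1\pi\int_\bC\nu(\zeta)
\left(\frac1{\zeta-z}-\frac{z}{\zeta-1}+\frac{z-1}{\zeta}\right)d^2\zeta .
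\end{equation}
See \cite{AB} or \cite[Chapter V]{Ahl}.

\subsection{The deformation space}
Let $g\in\cM$ and $(X,g)=\Gamma\backslash\bH^3$. Denote by $\Lambda$ the limit set of
$\Gamma$ and by $\Omega$ its complement, so that $\Sigma=\Gamma\backslash\Omega$ is a
closed surface. Since $\Gamma$ is geometrically finite, $\Lambda$ has measure zero
\cite{Ahl66}. Near $g$, the space $\cM$ is identified with the Teichm\"uller space of
$\Sigma$ \cite{Mar}, and $T_g\cM$ with the space of harmonic Beltrami differentials
$\mu$ on $\Sigma$. We use the same letter for the lift of $\mu$ to $\Omega$, extended by
$0$ on $\Lambda$. It is bounded and $\Gamma$-invariant, and the groups
$w^{s\mu}\Gamma(w^{s\mu})^{-1}$ define a smooth path $g^s$ in $\cM$ with initial
velocity $\mu$.

\subsection{The first variation}
For each component of $\Omega$, take a holomorphic universal covering map $F$ from a
round disc onto it. The Schwarzian derivatives $SF=F'''/F'-\frac32(F''/F')^2$ descend to
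a holomorphic quadratic differential $q$ on $\Sigma$. The function $\Volr$ is smooth,
and for every Beltrami differential $\nu$ on $\Sigma$,
\begin{equation}\label{first}
d\Volr(\nu)=\Re\int_\Sigma q\,\nu\,d^2z .
\end{equation}
This is \cite[Lemmas 8.3 and 8.5]{KS}, written as in \cite[Corollary 3.11]{Sch}. For
manifolds with cusps of rank $2$ it is \cite[Corollary 4]{GM}, where it is stated in
terms of the trace-free second fundamental form at infinity of the funnels, which is
$-\Re q$. Normalizing the metric at infinity to have curvature $-4$, as in \cite{Mor},
rather than $-1$, changes $\Volr$ only by a constant.

\section{Beltrami differentials on round discs}\label{round}

From now on $g=g_\geod$. The convex hull of $\Lambda$ is bounded by disjoint planes, so
every component $D$ of $\Omega$ is a round disc. The hull has interior points, so
$\Lambda$ does not lie on a circle. Let $D^*$ be the open disc complementary to
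$\overline D$. Choose representatives $D_1,\dots,D_n$ for the $\Gamma$-orbits of
components, with stabilizers $\Gamma_1,\dots,\Gamma_n$, and write
\begin{align*}
\Sigma=\bigsqcup_j\Gamma_j\backslash D_j,&&
\Sigma^*:=\bigsqcup_j\Gamma_j\backslash D_j^*.
\end{align*}
The reflection in $\partial D_j$ commutes with $\Gamma_j$, and these reflections induce
an anticonformal isometry between $\Sigma$ and $\Sigma^*$.

Fix a harmonic Beltrami differential $\mu$ on $\Sigma$. It determines two bounded
Beltrami differentials on $\Sigma^*$:
\begin{itemize}
\item its \emph{mirror image} $\mu^*$ under this isometry. In a coordinate where $D_j$
is the upper half-plane, $\mu^*(\zeta)=\overline{\mu(\bar\zeta)}$ for $\zeta\in D_j^*$.
Thus $\mu^*$ is harmonic and $\|\mu^*\|=\|\mu\|$;
\item its \emph{restriction} $\mu^\circ$, given by $\mu^\circ(\zeta)=\mu(\zeta)$ for
$\zeta\in D_j^*$.
\end{itemize}
The norms of both are taken with respect to the hyperbolic metric $\rho_{D_j^*}$ of
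$\Sigma^*$.

We need two classical integrals, the second being Bers's reproducing formula
\cite{Bers}.

\begin{lemma}\label{integrals}
For $D=D_j$ and $\zeta\in D^*$,
\begin{align}
\int_D\frac{d^2z}{|z-\zeta|^4}&=\frac\pi4\,\rho_{D^*}(\zeta),\label{int1}\\
\int_D\frac{\mu(z)\,d^2z}{(z-\zeta)^4}&=
\frac\pi{12}\,\rho_{D^*}(\zeta)\,\overline{\mu^*(\zeta)}.\label{int2}
\end{align}
Formula \eqref{int1} also holds with $D$ and $D^*$ interchanged.
\end{lemma}
\begin{proof}
Every M\"obius transformation $\gamma$ satisfies
\begin{equation}\label{mob}
(\gamma z-\gamma\zeta)^2=\gamma'(z)\gamma'(\zeta)(z-\zeta)^2 .
\end{equation}
Hence both sides of \eqref{int1} transform as area densities in $\zeta$, and both sides
of \eqref{int2} as quadratic differentials. So we may take $D^*$ to be the unit disc and
$\zeta=0$, where $\rho_{D^*}=4$. The substitution $x=1/\bar z$ gives
$d^2x=|z|^{-4}d^2z$ and $\overline{\mu^*(x)}=\mu(z)\bar z^2/z^2$, and the two integrals
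become
\begin{align*}
\int_{|x|<1}d^2x=\pi,&&\int_{|x|<1}\overline{\mu^*(x)}\,d^2x .
\end{align*}
This proves \eqref{int1}, for any round disc. Since $\overline{\mu^*}$ is $(1-|x|^2)^2$
times a holomorphic function, the last integral equals $\frac\pi3\overline{\mu^*(0)}$ by
the mean value property.
\end{proof}

Our double integrals will be taken over the space of pairs
\[
P:=\Gamma\backslash\Big(\bigsqcup_{D}D\times D^*\Big)
=\bigsqcup_j\Gamma_j\backslash(D_j\times D_j^*),
\]
where $D$ runs over all the components of $\Omega$ and the groups act diagonally. The
maps $(z,\zeta)\mapsto z$ and $(z,\zeta)\mapsto\zeta$ make $P$ a bundle over $\Sigma$
with fibers $D_j^*$, and a bundle over $\Sigma^*$ with fibers $D_j$. By \eqref{mob}, the
measure
\[
dm:=\frac{d^2z\,d^2\zeta}{|z-\zeta|^4}
\]
descends to $P$. Its total mass is finite, equal to $\frac\pi4\mathrm{Area}(\Sigma^*)$
by \eqref{int1}.

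\section{Comparison of the restriction with the mirror image}\label{compare}

\begin{lemma}\label{norms}
The differentials $\mu^\circ$ and $\mu^*$ have the same $L^2$ norm.
\end{lemma}
\begin{proof}
Integrating along the fibers of the two bundles, we get from \eqref{int1}
\begin{align*}
\int_P|\mu(z)|^2\,dm=\frac\pi4\|\mu\|^2=\frac\pi4\|\mu^*\|^2,&&
\int_P|\mu(\zeta)|^2\,dm=\frac\pi4\|\mu^\circ\|^2 .
\end{align*}
Outside the null set $\{\zeta\in\Lambda\}$, the space $P$ consists of the
$\Gamma$-orbits of pairs $(z,\zeta)$ lying in two different components of $\Omega$. The
exchange $z\leftrightarrow\zeta$ preserves this set and the measure $m$, so the two
integrals are equal.
\end{proof}

\begin{lemma}\label{distinct}
If $\mu^\circ=\mu^*$ almost everywhere, then $\mu=0$.
\end{lemma}
\begin{proof}
Fix $j$. The disc $D_j^*$ meets $\Omega$, and its boundary lies in $\Lambda$, so it
contains a component $D'$ of $\Omega$. Since $\Lambda$ is not a circle, $D'\neq D_j^*$.
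The ratio $r:=\rho_{D'}/\rho_{D_j^*}$ is therefore not constant on $D'$: it tends to
infinity at the points of $\partial D'\cap D_j^*$.

The function $\varphi:=\rho_{D'}\bar\mu$ is holomorphic on $D'$, and
$\psi:=\rho_{D_j^*}\overline{\mu^*}$ is holomorphic on $D_j^*$. By hypothesis and
continuity, $\varphi=r\psi$ on $D'$. If $\psi$ were not identically zero, $r$ would be a
real-valued meromorphic function on $D'$, hence a constant. So $\psi=0$, which means
that $\mu$ vanishes on $D_j$.
\end{proof}

\section{The second variation}

\begin{prop}\label{second}
The function $V(s):=\Volr(X,g^s)$ satisfies
\begin{align*}
V'(0)=0,&&V''(0)=\tfrac12\Re\langle\mu^*-\mu^\circ,\mu^*\rangle .
\end{align*}
\end{prop}
\begin{proof}
We compute the contribution of each component of $\Sigma$ to \eqref{first}. Fix $j$, and
conjugate $\Gamma$ so that $D_j$ is the upper half-plane; this does not affect the path
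$g^s$. Let $\hat\mu$ be equal to $\mu$ on $D_j$ and to $\mu^*$ on $D_j^*$. By symmetry,
$u_s:=w^{s\hat\mu}$ preserves $D_j$. It has the same Beltrami coefficient there as
$w^{s\mu}$, so
\[
F_s:=w^{s\mu}\circ u_s^{-1}:D_j\longrightarrow w^{s\mu}(D_j)
\]
is conformal, and it uniformizes the deformed component. Locally uniformly on $D_j$ we
have $F_s(z)=z+sv_{\mu-\hat\mu}(z)+o(s)$. By Cauchy's estimates this expansion can be
differentiated in $z$, which gives $SF_s=s\,v_{\mu-\hat\mu}'''+o(s)$. Now $\mu-\hat\mu$
vanishes on $D_j$ and equals $\mu^\circ-\mu^*$ on $D_j^*$, so by \eqref{AB}
\begin{equation}\label{schw}
SF_s(z)=\frac{6s}{\pi}\int_{D_j^*}
\frac{(\mu^*-\mu^\circ)(\zeta)}{(z-\zeta)^4}\,d^2\zeta+o(s),
\end{equation}
again locally uniformly on $D_j$.

In the coordinate given by $F_s$, the velocity $\nu_s$ of the path at time $s$ is the
derivative at $t=0$ of the Beltrami coefficient of $u_{s+t}\circ u_s^{-1}$. By the chain
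rule,
\[
\nu_s\circ u_s=\frac{\mu}{1-s^2|\mu|^2}\,\frac{\partial u_s}{\overline{\partial u_s}} .
\]
The Jacobian of $u_s$ is $(1-s^2|\mu|^2)|\partial u_s|^2$. After changing variables by
$u_s$ in \eqref{first}, the contribution of the $j$-th component to $V'(s)$ is therefore
\[
\Re\int_{\Gamma_j\backslash D_j}\big((SF_s)\circ u_s\big)\,(\partial u_s)^2\,\mu\,d^2z .
\]
It vanishes at $s=0$. On a compact fundamental domain for $\Gamma_j$, the maps $u_s$
tend uniformly to the identity and $(\partial u_s)^2\to1$ in $L^1$. We may thus divide
by $s$ and let $s\to0$, using \eqref{schw}. Summing over $j$,
\[
V''(0)=\frac6\pi\Re\sum_j\int_{\Gamma_j\backslash D_j}\int_{D_j^*}
\frac{\mu(z)\,(\mu^*-\mu^\circ)(\zeta)}{(z-\zeta)^4}\,d^2\zeta\,d^2z .
\]
By \eqref{mob} the density being integrated descends to $P$, where it is a bounded
function times the finite measure $m$. By Fubini's theorem we can integrate it along the
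fibers of $P\to\Sigma^*$ instead, and \eqref{int2} yields
\[
V''(0)=\frac12\Re\sum_j\int_{\Gamma_j\backslash D_j^*}
(\mu^*-\mu^\circ)\,\overline{\mu^*}\,\rho_{D_j^*}\,d^2\zeta .\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{main}}

Since $\mu$ was arbitrary, Proposition~\ref{second} shows that $g_\geod$ is a critical
point, so $\Hess\Volr(\mu,\mu)=V''(0)$. By the same proposition and Lemma~\ref{norms},
\[
\Hess\Volr(\mu,\mu)
=\tfrac14\|\mu^*-\mu^\circ\|^2+\tfrac14\big(\|\mu^*\|^2-\|\mu^\circ\|^2\big)
=\tfrac14\|\mu^*-\mu^\circ\|^2 .
\]
This is \eqref{square}, and by Lemma~\ref{distinct} it is strictly positive for
$\mu\neq0$. \qed

\begin{remark}
Replacing $\mu$ by $i\mu$ multiplies $\mu^\circ$ by $i$ and $\mu^*$ by $-i$. The
parallelogram law then gives
\[
\Hess\Volr(\mu,\mu)+\Hess\Volr(i\mu,i\mu)=\|\mu\|^2 ,
\]
which is the K\"ahler potential property at $g_\geod$. In particular, the eigenvalues of
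the Hessian with respect to the Weil--Petersson metric $\|\mu\|^2$ lie strictly between
$0$ and $1$.
\end{remark}

\begin{remark}
The fact that $\Lambda$ is not a circle was used only in Lemma~\ref{distinct}, so
\eqref{square} is also valid at a fuchsian manifold. There $\Omega$ consists of two
complementary discs, carrying differentials $\mu_+$ and $\mu_-$, and the Hessian is
$\frac12\|\mu_+^*-\mu_-\|^2$. We recover the known fact \cite{KS,Mor,VP} that it is
semidefinite, with kernel the tangent space to the fuchsian locus.
\end{remark}

\end{document}
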